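\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{ThmL}{Theorem}
\renewcommand{\theThmL}{\Alph{ThmL}}
\newtheorem*{Rem}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\ol}{\overline}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\Rm}{\mathrm{Rm}}
\numberwithin{equation}{section}

\title{Exact blow-up rates for the Yamabe flow on asymptotically flat manifolds with nonpositive Yamabe constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-time asymptotics, uniformly in space, of the Yamabe flow on an asymptotically flat $n$-manifold with Yamabe constant $Y\leq 0$. Carron, Chen and Wang proved that the normalized conformal factor converges locally, and that for $Y=0$ the conformal factor is $o(t^{\frac{n-2}{4}})$. We show that its exact growth rate for $Y=0$ is $t^{\frac{n-2}{n+2}}$. We compute the leading constant and, under a mild decay assumption, the next term. For $Y<0$ we find the exact rate of convergence of the rescaled flow, which changes form in dimension six. In both cases a Schwarzschild neck forms, and it determines the asymptotics of the maximal curvature.
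\end{abstract}

\section{Introduction}

This article concerns the way in which the Yamabe flow
\begin{equation}\label{floweq}
\frac{\partial g}{\partial t}=-R_gg,\qquad g(0)=g_0,
\end{equation}
diverges when $(M^n,g_0)$, $n\geq3$, is asymptotically flat (AF) with nonpositive Yamabe constant. The flow is due to Hamilton \cite{Hamilton}; for its convergence theory on closed manifolds see \cite{Ye,Struwe,Brendle}. On AF manifolds, Cheng--Zhu \cite{CZ} obtained solutions for a short time, and Chen--Wang \cite{ChenWang} and Ma \cite{Ma} extended them to all positive times.

Put
\[
p=\frac4{n-2},\qquad N=p+1,\qquad a_n=\frac{4(n-1)}{n-2},\qquad L=-a_n\Delta_{g_0}+R_{g_0}.
\]
For $g(t)=u^pg_0$, the flow \eqref{floweq} becomes
\begin{equation}\label{pde}
\E(u):=pu^p\partial_tu+Lu=0,\qquad u(\cdot,0)=1.
\end{equation}
Its behavior depends on the sign of the Yamabe constant
\[
Y=\inf\Big\{\int_MfLf\,dV_{g_0}:\ f\in C_0^\infty(M),\ \|f\|_{L^{N+1}}=1\Big\}.
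\]
Chen and Wang \cite{ChenWang} showed that the flow converges exactly when $Y>0$. The closest earlier work on the divergent case, and to our knowledge the most precise, is that of Carron, Chen and Wang, which we now recall. Throughout, $(M^n,g_0)$ is a $C^{k+\alpha}_{-\tau}$ AF manifold with $k\geq3$ and $\tau>0$; see Section \ref{sec_def}.

\begin{Thm}[{\cite[Sections 1 and 2.4]{CCW}}]\label{thm_CCW}
If $Y\leq0$, there is a smooth function $w$ with $C^{-1}r^{2-n}\leq w\leq Cr^{2-n}$ such that the following hold.
\begin{enumerate}[(1)]
\item If $Y<0$, then $Lw=-w^N$, and $t^{-\frac{n-2}4}u\to w$ locally uniformly.
\item If $Y=0$, then $Lw=0$, and $w$ is unique up to a constant factor. Moreover $u=o(t^{\frac{n-2}4})$, and $u/\max_Ku\to w/\max_Kw$ locally uniformly for each nonempty compact set $K$.
\end{enumerate}
\end{Thm}

The metric $w^pg_0$ solves the Yamabe problem on the one-point compactification of $M$. Theorem \ref{thm_CCW} leaves open the growth rate when $Y=0$ and the rate of convergence when $Y<0$. Being local, it also does not say how the compactified manifold is attached to the Euclidean end. We settle these three questions, using from Theorem \ref{thm_CCW} only the existence of $w$.

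The answers involve the positive constants
\begin{equation}\label{constants}
c_w=\lim_{r\to\infty}r^{n-2}w,\qquad \ol V=\int_Mw^{\frac{2n}{n-2}}\,dV_{g_0},\qquad
\mu=\frac{4(n-1)\omega_{n-1}c_w}{\ol V},
\end{equation}
where $\omega_{n-1}$ is the area of the unit sphere in $\mb R^n$. The limit exists by Lemma \ref{lem_decay}. The functions $h$ in the next two theorems exist by Corollary \ref{cor_h}.

\begin{ThmL}\label{thmA}
Suppose $Y<0$. For some $\gamma_0>0$ we have, uniformly on $M$ as $t\to\infty$,
\begin{equation}\label{globalA}
u=\big(1+O(t^{-\gamma_0})\big)\big(1+t^{\frac{n-2}4}w\big).
\end{equation}
The difference $\zeta=u-t^{\frac{n-2}4}w$ behaves as follows, again uniformly on $M$.
\begin{enumerate}[(1)]
\item If $3\leq n\leq5$, then $\zeta=h+O(t^{-\gamma})$ whenever $0<\gamma\leq\frac\tau2$ and $\gamma<\frac14$. Here $h$ is the unique solution of $Lh+pw^ph=0$ which tends to $1$ at infinity.
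\item If $n=6$, then $\zeta/\log t\to\mu w$.
\item If $n\geq7$, then $t^{-\frac{n-6}4}\zeta\to c_*w$ for a constant $c_*>0$ depending on $g_0$.
\end{enumerate}
Thus $\|t^{-\frac{n-2}4}u-w\|_{L^\infty(M)}$ is asymptotic to a positive multiple of $t^{-\frac{n-2}4}$, $t^{-1}\log t$ or $t^{-1}$, respectively.
\end{ThmL}

Our main result concerns $Y=0$, where a new exponent appears. Set $\gamma_3=\frac3{10}$, and $\gamma_n=\frac n{n+2}$ for $n\geq4$.

\begin{ThmL}\label{thmB}
Suppose $Y=0$, and let $\kappa=\frac{n+2}4\mu$. For some $\gamma_0>0$ we have, uniformly on $M$ as $t\to\infty$,
\begin{equation}\label{globalB}
u=\big(1+O(t^{-\gamma_0})\big)\big(1+(\kappa t)^{\frac{n-2}{n+2}}w\big).
\end{equation}
More precisely, let $h$ be the unique function with
\begin{equation}\label{hzero}
Lh=-\mu w^N,\qquad\lim_{r\to\infty}h=1,\qquad\int_Mhw^N\,dV_{g_0}=0.
\end{equation}
If $0<\gamma\leq\frac\tau2$ and $\gamma<\gamma_n$, then on $M\times[1,\infty)$
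\begin{equation}\label{refinedB}
\big|u-(\kappa t)^{\frac{n-2}{n+2}}w-h\big|\leq Ct^{-\gamma}\big(1+t^{\frac{n-2}{n+2}}w\big).
\end{equation}
In particular, if $\tau>\frac{2(n-2)}{n+2}$, then $u-(\kappa t)^{\frac{n-2}{n+2}}w\to h$ uniformly on $M$.
\end{ThmL}

Neither $\kappa^{\frac{n-2}{n+2}}w$ nor $h$ depends on the normalization of $w$. The last condition on $\tau$ is weaker than the condition $\tau>\frac{n-2}2$ used in defining the ADM mass.

Since these estimates are global, they also determine the geometry of the transition region. Its scale is
\[
\ell(t)=c_w^{\frac1{n-2}}t^{\frac14}\quad\text{if }Y<0,\qquad
\ell(t)=c_w^{\frac1{n-2}}(\kappa t)^{\frac1{n+2}}\quad\text{if }Y=0.
\]

\begin{ThmL}\label{thmC}
Suppose $Y\leq0$, and let $t\to\infty$.
\begin{enumerate}[(1)]
\item In the coordinates $y=x/\ell(t)$ on the end, $\ell(t)^{-2}g(t)$ converges in $C^2_{loc}(\mb R^n\setminus\{0\})$ to the Schwarzschild metric $g_S=(1+|y|^{2-n})^{p}|dy|^2$.
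\item We have
\[
\ell(t)^2\sup_M|\Rm_{g(t)}|_{g(t)}\longrightarrow2^{-\frac4{n-2}}\sqrt{n(n-1)(n-2)}.
\]
\item If $Y=0$ and $\tau>\frac{2(n-2)}{n+2}$, then $tR_{g(t)}\to-\frac4{n+2}$ locally uniformly.
\end{enumerate}
\end{ThmL}

Consequently $t\sup_M|\Rm|\to\infty$, so every such flow has an infinite-time singularity of Type II. Conformally flat Yamabe flows with infinite-time Type II singularities were constructed by Choi--Daskalopoulos \cite{CD}.

\begin{Rem}
A remark in \cite{CCW} leaves open whether $\max_Mu(\cdot,t)$ is attained in a fixed compact set. By \eqref{globalA} and \eqref{globalB} this is so for all large $t$. We do not claim that the error exponents $\gamma$ and $\gamma_0$ are optimal.
\end{Rem}

The exponent in Theorem \ref{thmB} can be guessed as follows. Inserting $A(t)w+h$ in \eqref{pde} gives $Lh=-pA^pA'w^N$ to leading order. If $h\to1$ at infinity, pairing with $w$ forces $pA^pA'=\mu$, so $A^N$ should grow like $\kappa t$. The proof rests on a stability estimate, Proposition \ref{prop_stab}, which shows that $u$ follows any sufficiently accurate approximate solution.

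The strategy of turning matched asymptotics into sub- and supersolutions is well established for semilinear heat equations; see \cite{DGLV,FKWY}. Schwarzschild necks and balancing conditions of the above kind are familiar from elliptic gluing, for example from Joyce's work \cite{Joyce} on connected sums. From \cite{CCW} we borrow the comparisons with separable solutions and with rescaled solutions.

\subsection{Organization of the article}
Section \ref{sec_prelim} contains a comparison principle, the linear elliptic theory, and the stability estimate. Theorem \ref{thmA} is proved in Section \ref{sec_neg}, Theorem \ref{thmB} in Section \ref{sec_zero}, and Theorem \ref{thmC} in Section \ref{sec_neck}.

\section{Preliminaries}\label{sec_prelim}

From now on $Y\leq0$. Derivatives and integrals refer to $g_0$ unless otherwise indicated. The positive constants $c,C$ are independent of $(x,t)$, and $f_1\asymp f_2$ means $cf_2\leq f_1\leq Cf_2$.

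\subsection{Asymptotically flat manifolds}\label{sec_def}

The manifold $M$ is connected and without boundary, and the complement of a compact set is identified with the exterior of a ball in $\mb R^n$. Fix a smooth function $r\geq1$ equal to $|x|$ near infinity. The space $C^{j+\alpha}_{-\beta}$ consists of the functions $f\in C^{j+\alpha}_{loc}(M)$ for which $\rho^\beta f(\rho\,\cdot)$ is bounded in $C^{j+\alpha}(\{1\leq|y|\leq2\})$ as $\rho\to\infty$. The smooth metric $g_0$ is $C^{k+\alpha}_{-\tau}$ AF if the functions $(g_0)_{ij}-\delta_{ij}$ are of class $C^{k+\alpha}_{-\tau}$ on the end. For each $\beta\in\mb R$ we then have
\begin{equation}\label{Lr}
Lr^{-\beta}=\big(a_n\beta(n-2-\beta)+O(r^{-\tau})\big)r^{-2-\beta}\quad\text{on }M.
\end{equation}

By the Yamabe flow we mean the solution given by \cite[Theorem 1.1]{ChenWang}. It exists for all $t\geq0$, and $u$, $1/u$ and the curvature are bounded on $M\times[0,T]$ for every $T$. Hence so is $\partial_tu=-R_gu/p$.

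\subsection{Comparison principle}

Our barriers have the same limit at infinity as $u$, so we use a comparison principle with no condition on these limits.

\begin{Lem}\label{lem_comp}
Let $u_1,u_2$ be continuous on $M\times[0,T]$ and $C^{2,1}$ for $t>0$. Assume that $\sup u_1<\infty$, that $\inf u_2>0$, and that one of $\partial_tu_1,\partial_tu_2$ is bounded. If $u_1\leq u_2$ at $t=0$, and $\E(u_1)\leq\E(u_2)$ wherever $u_1>u_2$, then $u_1\leq u_2$.
\end{Lem}
\begin{proof}
Let $f=u_1-u_2$, and choose $\{i,j\}=\{1,2\}$ with $\partial_tu_j$ bounded. On $\{f>0\}$ both functions take values in a compact subinterval of $(0,\infty)$, and
\[
pu_i^p\partial_tf+p(u_1^p-u_2^p)\partial_tu_j+Lf\leq0.
\]
So $\partial_tf\leq a\Delta f+qf$ there, with $a>0$ and $q$ bounded. As $\Delta r^2$ is bounded, $F=e^{Bt}r^2$ satisfies $\partial_tF>a\Delta F+qF$ on that set if $B$ is large. For $\epsilon>0$, the function $f-\epsilon F$ is negative at $t=0$ and outside a compact set. The two differential inequalities exclude a first zero. Now let $\epsilon\to0$.
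\end{proof}

\begin{Lem}\label{lem_floor}
If $0<\beta\leq\tau$ and $\beta<n-2$, there is $B$ such that $u\geq1-Br^{-\beta}$ for all $t\geq0$.
\end{Lem}
\begin{proof}
Where $1-Br^{-\beta}>u$ we have $r^\beta>B$. For large $B$, \eqref{Lr} gives $L(1-Br^{-\beta})\leq0$ on that set, so Lemma \ref{lem_comp} applies.
\end{proof}

\subsection{Linear elliptic theory}

\begin{Lem}\label{lem_decay}
Let $P=L+\theta w^p$ with $\theta\in\mb R$. If $Pf=0$ and $f\to0$ at infinity, then $f\in C^{2+\alpha}_{2-n}$. In particular $w\in C^{2+\alpha}_{2-n}$. Moreover, there is $c_w>0$ such that $\rho^{n-2}w(\rho y)\to c_w|y|^{2-n}$ in $C^2_{loc}(\mb R^n\setminus\{0\})$ as $\rho\to\infty$.
\end{Lem}
\begin{proof}
Fix $0<\epsilon<\min\{\tau,1\}$, and set $G=r^{2-n}-r^{2-n-\epsilon}$ and $H=1+r^{-\epsilon}$. By \eqref{Lr} and $w^p=O(r^{-4})$, both $PG$ and $PH$ are positive on $\{r\geq\rho\}$ for large $\rho$. Dividing by $H$ shows that $P$ obeys the maximum principle on this set for functions tending to zero. Hence $|f|\leq CG$ there, and Schauder estimates on annuli give the first claim. It applies to $w$, with $\theta=0$ or $1$.

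The same maximum principle shows that $\max_{\{r=\rho\}}w/G$ is nonincreasing for large $\rho$. Let $c_w>0$ be its limit. Any subsequential $C^2_{loc}$ limit of $\rho^{n-2}w(\rho y)$ is harmonic and $O(|y|^{2-n})$ on $\mb R^n\setminus\{0\}$. Its Kelvin transform is bounded and harmonic, hence constant. Taking the maximum over $|y|=1$ identifies the constant as $c_w$.
\end{proof}

\begin{Lem}\label{lem_fredholm}
Let $0<\beta<n-2$, and consider operators from $C^{2+\alpha}_{-\beta}$ to $C^\alpha_{-2-\beta}$.
\begin{enumerate}[(1)]
\item If $Y<0$ and $n\leq5$, then $L+pw^p$ is an isomorphism.
\item If $Y=0$, then $L$ has kernel $\mb Rw$ and range $\{F:\int_MFw=0\}$.
\end{enumerate}
\end{Lem}
\begin{proof}
The Laplacian is an isomorphism between these spaces \cite[Theorem 9.2]{LP}. The operator $P$ in question differs from $-a_n\Delta$ by a potential in $C^\alpha_{-2-\epsilon}$ with $\epsilon>0$. This is a compact perturbation, so $P$ is Fredholm of index zero.

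Let $f=\psi w$ lie in the kernel. By Lemma \ref{lem_decay} we may integrate by parts, with boundary terms $O(\rho^{2-n})$ on $\{r=\rho\}$, to obtain
\[
0=\int_MfPf=\int_Ma_nw^2|\nabla\psi|^2+\psi^2wPw.
\]
In case (1), $Pw=(p-1)w^N>0$, so $\psi=0$. In case (2), $\psi$ is constant, so the range has codimension one. Green's formula, now with boundary terms $O(\rho^{-\beta})$, shows that the range is orthogonal to $w$.
\end{proof}

\begin{Cor}\label{cor_h}
The functions $h$ in Theorems \ref{thmA} and \ref{thmB} exist and are unique. They satisfy $h-1\in C^{2+\alpha}_{-\beta}$ whenever $0<\beta\leq\tau$ and $\beta<\min\{2,n-2\}$.
\end{Cor}
\begin{proof}
For $Y<0$, solve $(L+pw^p)(h-1)=-R_{g_0}-pw^p$. For $Y=0$, Lemma \ref{lem_decay} gives
\[
\int_MR_{g_0}w=a_n\int_M\Delta w=-a_n(n-2)\omega_{n-1}c_w=-\mu\ol V.
\]
So $L(h-1)=-R_{g_0}-\mu w^N$ is solvable, and adding a multiple of $w$ achieves the normalization in \eqref{hzero}. Uniqueness follows from Lemmas \ref{lem_decay} and \ref{lem_fredholm}.
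\end{proof}

\subsection{Stability of approximate solutions}

To treat both signs of $Y$ together, put
\[
\begin{array}{llll}
\iota=1,&\nu=1/p,&A(t)=t^\nu&\text{if }Y<0,\\
\iota=0,&\nu=1/N,&A(t)=(\kappa t)^\nu&\text{if }Y=0,
\end{array}
\]
and let $X(x,t)=A(t)w(x)$. Then $\ell^{n-2}=c_wA$, and for $t\geq1$
\begin{gather}
\partial_tX=\nu X/t,\qquad LX=-\iota X^N/t,\qquad pN\nu=p+\iota,\label{Xid}\\
X\asymp(\ell/r)^{n-2},\qquad|\nabla X|\leq CX/r,\qquad\ell\leq Ct^{1/4},\qquad X^p\leq Ctr^{-4}.\label{Xest}
\end{gather}
In particular
\begin{equation}\label{absorb}
r^{-\beta}\leq C\ell^{-\beta}(1+X)\qquad\text{for }0\leq\beta\leq n-2.
\end{equation}
Fix a smooth nonincreasing function $\chi_0$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi=\chi_0(r/\sqrt t)$, so that $|\partial_t\chi|+|\Delta\chi|+|\nabla\chi|/r\leq C/t$.

Call a triple $(\gamma,\sigma,b)$ \emph{admissible} if
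\[
0<2\gamma\leq\tau,\quad2\gamma<n-2,\quad0<\sigma<\min\{\tau,1\},\quad0\leq b\leq\iota\nu,\quad b+\gamma<1.
\]
To such a triple we attach the weight
\[
W=(r^2+t)^{-\gamma}\Big(\frac1{r^2+t}+r^{-2-\sigma}+t^{-1-b}X^N\Big).
\]

\begin{Prop}\label{prop_stab}
Let $(\gamma,\sigma,b)$ be admissible. Let $\Phi$ be a smooth function, defined on $M$ for large $t$, such that
\begin{enumerate}[(a)]
\item $|\Phi-1-X|+(r^2+t)|\partial_t\Phi-\chi\partial_tX|=o(1+X)$ as $t\to\infty$, uniformly on $M$;
\item $|\Phi-1|\leq Cr^{-2\gamma}$ where $r\geq2\sqrt t$;
\item $|\E(\Phi)|\leq CW$.
\end{enumerate}
Then $|u-\Phi|\leq C(r^2+t)^{-\gamma}(1+t^{-b}X)$ on $M$ for all large $t$.
\end{Prop}

We note for later use that (c) holds provided
\begin{equation}\label{criterion}
r^2|\E(\Phi)|\leq
\begin{cases}Ct^{-\gamma-\sigma/2}&\text{where }r\leq2\sqrt t,\\
Cr^{-2\gamma}&\text{where }r\geq2\sqrt t.\end{cases}
\end{equation}

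The linearization of $\E$ at a positive function $\Psi$ is
\[
\Lin_\Psi Z=p\Psi^p\partial_tZ+p^2\Psi^{p-1}(\partial_t\Psi)Z+LZ.
\]
The main step is to find one supersolution which serves for all $\Psi$ near $1+X$.

\begin{Lem}\label{lem_super}
Let $(\gamma,\sigma,b)$ be admissible. There are $\eta,\delta\in(0,\frac12]$ and $K,T_0\geq1$ such that
\[
Z=(r^2+\eta t)^{-\gamma}\big(1+r^{-\sigma}+Kt^{-b}\chi X\big)
\]
satisfies $\Lin_\Psi Z\geq cW$, with $c$ independent of $\Psi$, at each point where $t\geq T_0$ and
\begin{equation}\label{close}
|\Psi-1-X|+(r^2+t)|\partial_t\Psi-\chi\partial_tX|\leq\delta(1+X).
\end{equation}
\end{Lem}
\begin{proof}
Write $D=r^2+\eta t$ and $z=D^{-\gamma}$. Then $Z=Z_0+KZ_1$, where $Z_0=z(1+r^{-\sigma})$ and $Z_1=t^{-b}z\chi X$.

\emph{Step 1: the term $Z_0$.} We have
\[
-\Delta z=\frac{\gamma z}D\Big(\Delta r^2-(\gamma+1)\frac{|\nabla r^2|^2}D\Big)\geq\frac{\gamma z}D\big(2(n-2-2\gamma)-Cr^{-\tau}\big),
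\]
and $|\nabla z|\leq Czr/D$. Put $c_0=2a_n\gamma(n-2-2\gamma)$ and $c_1=a_n\sigma(n-2-\sigma)$, both positive. By \eqref{Lr},
\[
LZ_0\geq z\Big(\frac{c_0-Cr^{-\sigma}}D+c_1r^{-2-\sigma}-Cr^{-2-\tau}\Big).
\]
Condition \eqref{close} implies $\frac12\leq\Psi/(1+X)\leq\frac32$ and $\partial_t\Psi\geq-\delta(1+X)/D$. Since $\partial_tZ_0=-\gamma\eta Z_0/D$, it follows that
\[
\Lin_\Psi Z_0-LZ_0\geq-C_0(\eta+\delta)(1+X^p)\frac zD,\qquad C_0=C_0(n,\gamma).
\]
Fix $\eta$ with $2C_0\eta\leq c_0/4$, and require $\delta\leq\eta$. From now on constants may depend on $\eta$, and $D\asymp r^2+t$. By \eqref{Xest}, $X^p/D\leq Cr^{-4}$. Outside a fixed compact set, the terms $Cr^{-\sigma}/D$, $Cr^{-2-\tau}$ and $Cr^{-4}$ are absorbed by $c_0/(4D)+\frac{c_1}2r^{-2-\sigma}$. On that set they are at most $Cw^N$. Finally, $w^N\leq Ct^{-1-b}X^N$ because $b\leq\iota\nu$. Therefore
\begin{equation}\label{Z0}
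\Lin_\Psi Z_0\geq z\Big(\frac{c_0}{2D}+\frac{c_1}2r^{-2-\sigma}-C_1t^{-1-b}X^N\Big).
\end{equation}

\emph{Step 2: the term $Z_1$.} We have $|\Delta(z\chi)|+|\nabla(z\chi)|/r\leq Cz/D$. So \eqref{Xid} and \eqref{Xest} give
\begin{equation}\label{LZ1}
|LZ_1+\iota t^{-1}X^pZ_1|\leq Ct^{-b}zX/D.
\end{equation}
Let $X_0\geq1$. On $\{X\geq X_0\}$ we have $r\leq C\ell$, so $\chi=1$ near this set for large $t$. As $\partial_tz\geq-\gamma z/t$, we find there that
\[
\frac{t\,\Lin_\Psi Z_1}{X^pZ_1}\geq p(\nu-b-\gamma)\Big(\frac\Psi X\Big)^p+p^2\Big(\frac\Psi X\Big)^{p-1}\frac{t\,\partial_t\Psi}X-\iota-CX_0^{-p}.
\]
By \eqref{close}, $|\Psi/X-1|\leq2\delta+X_0^{-1}$ and $|t\partial_t\Psi/X-\nu|\leq2\delta$. As $\delta\to0$ and $X_0\to\infty$, the right side therefore tends uniformly to
\[
pN\nu-\iota-p(b+\gamma)=p(1-b-\gamma)=:2c_2>0.
\]
Fix $\delta$ and $X_0$ so that it is at least $c_2$.

On $\{X\leq X_0\}$ we have $\Psi\asymp1$ and $|\partial_t\Psi|\leq C/t$, while $D\leq5t$ on the support of $\chi$. With \eqref{LZ1} this gives $|\Lin_\Psi Z_1|\leq CzX/D$. On the same set $t^{-1-b}X^N\leq CX/D$, since $X^pD/t\leq Cr^{-2}+X_0^p$. Altogether
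\begin{equation}\label{Z1}
\Lin_\Psi Z_1\geq z\Big(c_2t^{-1-b}X^N-C\frac XD\mathbf 1_{\{X\leq X_0\}}\Big).
\end{equation}

\emph{Step 3: conclusion.} Where $r\geq t^{1/3}$, the function $X$ tends uniformly to zero by \eqref{Xest}. Where $r\leq t^{1/3}$, we have $D^{-1}\leq Ct^{-(1-\sigma)/3}r^{-2-\sigma}$. Hence
\[
\frac XD\mathbf 1_{\{X\leq X_0\}}=o(1)\big(D^{-1}+r^{-2-\sigma}\big)
\]
uniformly as $t\to\infty$. Choose $K\geq2C_1/c_2$, add \eqref{Z0} to $K$ times \eqref{Z1}, and take $T_0$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_stab}]
The function $Z$ satisfies
\[
Z+(r^2+t)|\partial_tZ|\leq Ct^{-\gamma}(1+X).
\]
By (a), we can thus fix $\epsilon>0$ with the following property. For every large $T$, with $\Lambda=\epsilon T^\gamma$, all the functions $\Phi+\theta Z$ with $|\theta|\leq\Lambda$ satisfy \eqref{close} on $M\times[T,\infty)$. Let $\Psi_\pm=\Phi\pm\Lambda Z$. By Lemma \ref{lem_super} and (c),
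\[
\pm\E(\Psi_\pm)=\pm\E(\Phi)+\int_0^\Lambda\Lin_{\Phi\pm\theta Z}Z\,d\theta\geq(c\Lambda-C)W\geq0
\]
for $t\geq T$, once $T$ is large.

Next we examine these barriers at time $T$. Let $B$ be the constant of Lemma \ref{lem_floor} for $\beta=2\gamma$. Where $r\geq2\sqrt T$ we have $Z(\cdot,T)\geq2^{-\gamma}r^{-2\gamma}$. So for large $T$, (b) gives
\begin{equation}\label{outer}
\Psi_+(\cdot,T)\geq1,\qquad\Psi_-(\cdot,T)\leq1-Br^{-2\gamma}\qquad\text{on }\{r\geq2\sqrt T\}.
\end{equation}
Where $r\leq2\sqrt T$ we have $\Lambda Z(\cdot,T)\geq5^{-\gamma}\epsilon$, and $\Phi(\cdot,T)\geq1-o(1)$ by (a). We fix $T$ so large that, in addition, $\Psi_+(\cdot,T)\geq1$ on all of $M$. Lemma \ref{lem_comp} then yields $u(x,t)\leq\Psi_+(x,t+T)$.

For the lower bound, observe that $\theta\Psi_-(x,T+\theta^{-p}t)$ is a subsolution for each $\theta>0$. For small $\theta$ it is at most $1$ at $t=0$, so it stays below $u$. As $\Psi_-\geq X/2$, this shows that $u\to\infty$ locally uniformly. Choose $t_1$ with $u(\cdot,t_1)\geq\Psi_-(\cdot,T)$ on $\{r\leq2\sqrt T\}$. By \eqref{outer} and Lemma \ref{lem_floor}, the same inequality holds on the rest of $M$. Thus
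\[
\Psi_-(x,t+T-t_1)\leq u(x,t)\leq\Psi_+(x,t+T)\qquad\text{for }t\geq t_1.
\]
It remains to remove the two fixed time shifts. By (a) and $b+\gamma<1$,
\[
|\partial_t\Phi|\leq C\frac{1+X}{r^2+t}\leq C(r^2+t)^{-\gamma}(1+t^{-b}X).
\]
The last expression also bounds $Z$, and for large $t$ it changes by a bounded factor under bounded time shifts. The proposition follows.
\end{proof}

\section{The case $Y<0$}\label{sec_neg}

Here $\nu=\frac{n-2}4$, $X=t^\nu w$ and $\ell\asymp t^{1/4}$. The argument depends on whether $\nu<1$ or $\nu\geq1$.

\subsection{Dimensions three to five}

\begin{proof}[Proof of Theorem \ref{thmA} for $n\leq5$]
Let $\gamma$ be as in part (1), let $b=\nu\leq\frac34$, and choose $0<\sigma<\tau$ with $\gamma+\sigma/2\leq\frac14$. This triple is admissible. Take $\Phi=h+\chi X$. By Corollary \ref{cor_h} and \eqref{absorb},
\begin{equation}\label{hsmall}
|h-1|\leq Cr^{-2\gamma}\leq C\ell^{-2\gamma}(1+X).
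\end{equation}
Also $X\leq Ct^{-\nu}$ where $r\geq\sqrt t$. So (a) and (b) hold, and we turn to \eqref{criterion}.

Where $r\leq\ell$ we have $\chi=1$ and $\Phi\asymp X$. By \eqref{Xid} and $Lh=-pX^ph/t$,
\[
\E(\Phi)=\frac Xt\big((X+h)^p-X^p-pX^{p-1}h\big).
\]
Taylor's formula gives
\[
r^2|\E(\Phi)|\leq Cr^2t^{-1}X^{p-1}\leq C\ell^{2-n}r^{n-4}\leq C\ell^{-1}.
\]
Where $\ell\leq r\leq2\sqrt t$, both $X$ and $\Phi$ are bounded and $r\leq C\ell^2$. Estimating each term separately,
\[
r^2|\E(\Phi)|\leq Cr^2(X/t+r^{-4})\leq C(\ell^{n-6}r^{4-n}+r^{-2})\leq C\ell^{-1}.
\]
Where $r\geq2\sqrt t$ we have $\E(\Phi)=Lh=O(r^{-4})$. Thus \eqref{criterion} holds.

Since $t^{-b}X=w$ is bounded, Proposition \ref{prop_stab} gives $|u-\Phi|\leq Ct^{-\gamma}$. As $|\Phi-X-h|\leq Ct^{-\nu}$, this proves part (1). Together with \eqref{hsmall} it proves \eqref{globalA}.
\end{proof}

\subsection{Dimensions six and higher}

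Now $p\leq1\leq\nu$. Let $\lambda(t)=\log t$ if $n=6$, and $\lambda(t)=t^{\nu-1}$ if $n\geq7$. We first bound $\zeta=u-X$, and then compute a weighted average of $\zeta/\lambda$. A Liouville theorem will then identify the limit.

\begin{Lem}\label{lem_rough}
Estimate \eqref{globalA} holds. Moreover, for large $t$,
\begin{equation}\label{zetabound}
ct^{\nu-1}w\leq\zeta\leq C(1+\lambda w).
\end{equation}
\end{Lem}
\begin{proof}
Take $\sigma=\frac12\min\{\tau,1\}$, $\gamma=\frac\sigma{2n}$, $b=0$ and $\Phi=1+\chi X$. Conditions (a) and (b) hold as before. Where $r\leq\ell$,
\[
|\E(\Phi)-R_{g_0}|=t^{-1}X\big((1+X)^p-X^p\big)\leq CX^p/t.
\]
Where $r\geq\ell$, we have $|\E(\Phi)-R_{g_0}|\leq CX/t\leq CX^p/t$. So $|\E(\Phi)|\leq Cr^{-2-2\sigma}$ on $M$, by \eqref{Xest}. On the other hand,
\[
W\geq c(r^2+t)^{-\gamma}\big(r^{-2-\sigma}+tr^{-n-2}\big)\geq cr^{-2-2\sigma},
\]
where we use the first summand if $r^{2n}\geq t$ and the second if $r^{2n}\leq t$. Proposition \ref{prop_stab} now gives \eqref{globalA}.

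With $t_0=(\max w)^{-p}$, the function $(t+t_0)^\nu w$ solves $\E=0$ and is initially at most $1$. It therefore lies below $u$, which gives the lower bound in \eqref{zetabound}.

For the upper bound let $H=1+r^{-\sigma}$. By \eqref{Lr}, $LH\geq-Bw^N$ for some $B>0$. Define $\Theta(t)$ by $\Theta'=1+B\Theta^{-\nu}$ and $\Theta(0)=1$. Then
\[
\E(\Theta^\nu w+H)\geq(\Theta^\nu\Theta'-\Theta^\nu-B)w^N=0,
\]
so $u\leq\Theta^\nu w+H$. Since $\Theta\geq1+t$, we have $\Theta\leq1+t+B\int_0^t(1+s)^{-\nu}ds$. Hence $\Theta^\nu-t^\nu\leq C\lambda$.
\end{proof}

Let $\phi=\chi_0(r/t^{1/3})$ and $J(t)=\int_M\zeta w^N\phi$.

\begin{Lem}\label{lem_average}
The quotient $J/(\lambda\ol V)$ has a limit $c_*\in(0,\infty)$ as $t\to\infty$. If $n=6$, then $c_*=\mu$.
\end{Lem}
\begin{proof}
Let $I(t)=\int_M(u^N-X^N)w\phi$. Since $\E(u)=\E(X)=0$, we have $\partial_t(u^N-X^N)=-N\nu L\zeta$. Integrating by parts and using $Lw=-w^N$, we get
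\[
I'=N\nu J+N\nu a_n\int_M\zeta\big(2\langle\nabla w,\nabla\phi\rangle+w\Delta\phi\big)+\int_M(u^N-X^N)w\,\partial_t\phi.
\]
On the annulus $t^{1/3}\leq r\leq2t^{1/3}$ we have $X\to0$ and, by \eqref{globalA}, $\zeta\to1$ uniformly. So the last integral is $O(t^{-1/3})$. The factor multiplying $\zeta$ in the middle integral is bounded in $L^1$. Its integral equals $\int_M\langle\nabla w,\nabla\phi\rangle$, which tends to $(n-2)\omega_{n-1}c_w$ by Lemma \ref{lem_decay}. Hence
\[
I'=N\nu\big(J+\mu\ol V+o(1)\big).
\]
As $1<N\leq2$, we have $0\leq u^N-X^N-NX^p\zeta\leq\zeta^N$. So $I=NtJ+Q$, where \eqref{zetabound} gives $0\leq Q\leq C(\lambda^N+t^{2/3})$. In particular $t^{-\nu}Q=O(t^{-\epsilon})$ for some $\epsilon>0$; for $n\geq7$ this uses $(\nu-1)N-\nu=-p$. We conclude that
\[
(t^{-\nu}I)'=N\nu t^{-\nu}\big(\mu\ol V+o(1)\big)+O(t^{-1-\epsilon}),\qquad t^{-\nu}I=Nt^{1-\nu}J+o(1).
\]
If $\nu=1$, integration gives $J/\log t\to\mu\ol V$. If $\nu>1$, the derivative is integrable, so $t^{1-\nu}J$ converges. Its limit is positive by \eqref{zetabound}.
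\end{proof}

The metric $\ol g=w^pg_0$ has volume $\ol V$ and scalar curvature $-1$.

\begin{Lem}\label{lem_liouville}
A bounded solution of $\partial_s\psi=(n-1)\Delta_{\ol g}\psi$ on $M\times\mb R$ is constant.
\end{Lem}
\begin{proof}
The cutoffs $\varphi_\rho=\chi_0(r/\rho)$ satisfy
\[
\int_M|d\varphi_\rho|_{\ol g}^2\,dV_{\ol g}=\int_M|\nabla\varphi_\rho|^2w^2=O(\rho^{2-n}).
\]
Multiply the equation by $2\psi\varphi_\rho^2$, integrate, apply Young's inequality, and let $\rho\to\infty$. With norms in $L^2(M,\ol g)$, this gives
\begin{equation}\label{energy}
\|\psi(s_2)\|^2+(n-1)\int_{s_1}^{s_2}\|d\psi\|^2ds\leq\|\psi(s_1)\|^2\qquad(s_1<s_2).
\end{equation}
The right side is bounded, so $\|d\psi(s_j)\|\to0$ for some $s_j\to-\infty$. By the Poincar\'e inequality on connected compact domains, a subsequence of $\psi(s_j)$ tends to a constant $m$ in $L^2_{loc}$. The convergence holds in $L^2$, as $\psi$ is bounded and the volume is finite. Applying \eqref{energy} to $\psi-m$ with $s_1=s_j$ shows that $\psi\equiv m$.
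\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA} for $n\geq6$]
In the time variable $s=\log t$, conformal covariance of $L$ shows that $v=u/X$ solves
\[
pv^p\partial_sv=a_n\Delta_{\ol g}v+v-v^N.
\]
Let $\psi=\zeta/(\lambda w)$. Then $v=1+\varepsilon\psi$, where $\varepsilon(s)=se^{-s}$ if $n=6$ and $\varepsilon(s)=e^{-s}$ if $n\geq7$. Therefore
\[
\partial_s\psi=(n-1)v^{-p}\Delta_{\ol g}\psi-\Big(\frac{\varepsilon'}\varepsilon+\frac{v^N-v}{pv^p(v-1)}\Big)\psi.
\]
By \eqref{zetabound}, $0<\psi\leq C+C/(\lambda w)$. So $v\to1$ locally uniformly, and the bracket tends to $-1+1=0$.

Let $s_j\to\infty$. By the Krylov--Safonov and Schauder estimates, a subsequence of $\psi(\cdot,s_j+\cdot)$ converges in $C^{2,1}_{loc}(M\times\mb R)$. The limit is bounded and solves the equation of Lemma \ref{lem_liouville}, so it is a constant. Now $J/\lambda=\int_M\psi w^{N+1}\phi$, and the integrand is at most $Cw^N\in L^1$. By dominated convergence and Lemma \ref{lem_average}, the constant is $c_*$. Thus $\zeta/\lambda\to c_*w$ locally uniformly. The convergence is uniform on $M$ because $0\leq\zeta/\lambda\leq C(\lambda^{-1}+w)$.
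\end{proof}

\section{The case $Y=0$}\label{sec_zero}

Here $\nu=\frac{n-2}{n+2}$, $A^N=\kappa t$ and $\mu=p\nu\kappa$. Also $t\asymp\ell^{n+2}$ and $A\asymp\ell^{n-2}$.

\subsection{The approximate solution}

Let $\gamma$ be as in Theorem \ref{thmB}, and note that $2\gamma<\min\{2,n-2\}$. Choose $0<\sigma<\min\{\tau,1\}$ with $\gamma':=\gamma+\sigma/2<\gamma_n$. Then $(\gamma,\sigma,0)$ is admissible. We have $t^{-\gamma'}\asymp\ell^{-m}$, where $m=(n+2)\gamma'$ satisfies
\begin{equation}\label{m}
m<\tfrac32\quad\text{if }n=3,\qquad m<n\quad\text{if }n\geq4.
\end{equation}
We may therefore fix $0<\beta<\min\{2,n-2\}$ with $n-2+\beta\geq m$.

The normalization in \eqref{hzero} says that $w^ph\in C^\alpha_{-4}$ is orthogonal to $w$. By Lemma \ref{lem_fredholm} there is $h_1\in C^{2+\alpha}_{-\beta}$ with
\[
Lh_1=-p\mu w^ph.
\]
We define
\[
\Phi=h+\chi\,(X+A^{-1}h_1).
\]

\begin{Lem}\label{lem_approx}
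The function $\Phi$ satisfies the hypotheses of Proposition \ref{prop_stab}, and
\begin{equation}\label{Phiclose}
|\Phi-X-h|\leq Ct^{-\gamma'}(1+X).
\end{equation}
\end{Lem}
\begin{proof}
By \eqref{absorb} and the choice of $\beta$,
\begin{equation}\label{h1small}
A^{-1}r^{-\beta}\leq C\ell^{-m}(1+X).
\end{equation}
Where $r\geq\sqrt t$ we have $X\leq C\ell^{-n(n-2)/2}\leq C\ell^{-m}$, by \eqref{m}. These two bounds give \eqref{Phiclose}. They also show that
\[
\partial_t\Phi-\chi\partial_tX=(\partial_t\chi)(X+A^{-1}h_1)-\nu t^{-1}\chi A^{-1}h_1
\]
is $O(t^{-1}\ell^{-m}(1+X))$. This function vanishes where $r\geq2\sqrt t$. Estimate \eqref{hsmall} holds here too, so (a) and (b) follow. We check \eqref{criterion} in three regions.

\emph{The region $r\leq\ell$.} Here $\chi=1$ and $\Phi\asymp X$. The equations for $h$ and $h_1$ can be written as
\[
Lh=-\frac{p\nu}tX^N,\qquad L(A^{-1}h_1)=-\frac{p\nu}t\,pX^ph.
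\]
Consequently
\[
\E(\Phi)=\frac{p\nu}t\Big(X\big(\Phi^p-X^p-pX^{p-1}h\big)-A^{-1}h_1\Phi^p\Big).
\]
The difference $\Phi-X=h+A^{-1}h_1$ is bounded, and $X\leq CA$. So Taylor's formula gives
\[
|\E(\Phi)|\leq Ct^{-1}(X^{p-1}+A^{-1}X^p)\leq Ct^{-1}X^{p-1}.
\]
As $X^{p-1}\asymp(\ell/r)^{6-n}$ and $1\leq r\leq\ell$, we obtain from \eqref{m} that
\[
r^2|\E(\Phi)|\leq C\ell^{4-2n}r^{n-4}\leq C(\ell^{4-2n}+\ell^{-n})\leq C\ell^{-m}.
\]

\emph{The region $\ell\leq r\leq2\sqrt t$.} Here $X$ and $\Phi$ are bounded, and
\begin{align*}
|\partial_t\Phi|&\leq Ct^{-1}(X+\ell^{-m}),&|Lh|&\leq Cr^{-n-2},\\
|L(\chi X)|&\leq CX/t,&|L(\chi A^{-1}h_1)|&\leq CA^{-1}r^{-2-\beta}.
\end{align*}
With \eqref{h1small}, this gives $r^2|\E(\Phi)|\leq C(\ell^{-m}+r^2X/t)$. Now $r^2X/t\asymp\ell^{-4}r^{4-n}$. If $n\geq4$, this is at most $C\ell^{-n}$. If $n=3$, it is at most $C\ell^{-3/2}$, because $r\leq C\ell^{5/2}$. In either case $r^2|\E(\Phi)|\leq C\ell^{-m}$.

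\emph{The region $r\geq2\sqrt t$.} Here $r^2|\E(\Phi)|=r^2|Lh|\leq Cr^{-n}\leq Cr^{-2\gamma}$.
\end{proof}

\subsection{The exact rate}

\begin{proof}[Proof of Theorem \ref{thmB}]
Proposition \ref{prop_stab} and Lemma \ref{lem_approx} give
\[
|u-X-h|\leq Ct^{-\gamma}(1+X)
\]
for large $t$. Since $u$ is bounded on finite time intervals, this is \eqref{refinedB}. Combining it with \eqref{hsmall} proves \eqref{globalB}, with $\gamma_0=\frac{2\gamma}{n+2}$.

Finally, $\gamma_n>\nu$ in every dimension. So if $\tau>2\nu$, we may take $\gamma>\nu$. The right side of \eqref{refinedB} is then $O(t^{\nu-\gamma})$ uniformly on $M$, and it tends to zero.
\end{proof}

\section{The Schwarzschild neck}\label{sec_neck}

For both signs of $Y$ we have shown that
\begin{equation}\label{ratio}
\frac u{1+X}\to1\quad\text{uniformly on }M.
\end{equation}
Interior estimates turn this into control of the curvature.

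\begin{proof}[Proof of Theorem \ref{thmC}]
Given $x_0\in M$ and a large time $t_0$, put
\[
\rho=\epsilon\min\{r(x_0),t_0^{1/3}\},\qquad U=1+X(x_0,t_0).
\]
By \eqref{Xest}, $\rho^2U^p\leq C\epsilon^2t_0$. Fix $\epsilon$ so small, independently of $(x_0,t_0)$, that $\rho^2U^p\leq t_0/2$ and that $B(x_0,\rho)$ lies in a chart of a fixed finite atlas. We also arrange that $r\asymp r(x_0)$ on this ball. In rescaled coordinates, the metrics $\rho^{-2}g_0$ on these balls are uniformly positive definite and bounded in $C^{2+\alpha}$.

The function $U^{-1}u(x,t_0+\rho^2U^ps)$, $-1\leq s\leq0$, solves the equation in \eqref{pde} with background metric $\rho^{-2}g_0$. By \eqref{ratio} it lies between two fixed positive constants. The Krylov--Safonov and Schauder estimates bound its parabolic $C^{2+\alpha'}$ norm on a smaller cylinder, for some $\alpha'>0$.

Apply this where $r(x_0)\asymp\ell(t_0)$. It shows that the functions $u(\ell y,t)$ are precompact in $C^2_{loc}(\mb R^n\setminus\{0\})$. By \eqref{ratio} and Lemma \ref{lem_decay}, they converge to $1+|y|^{2-n}$. This proves (1).

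The same estimate gives $|\Rm|(x_0,t_0)\leq C\rho^{-2}U^{-p}$. Since $U^p\geq c\max\{1,\ell^4/r^4\}$, we get
\[
\ell^2|\Rm|\leq C\min\Big\{\frac{\ell^2}{r^2},\frac{r^2}{\ell^2}\Big\}+Ct^{-1/6}\quad\text{on }M.
\]
Together with (1), this implies $\ell^2\sup_M|\Rm|\to\max|\Rm_{g_S}|$.

In terms of the area radius $\varrho\geq4^{\frac1{n-2}}$, each half of $g_S$ is
\[
(1-4\varrho^{2-n})^{-1}d\varrho^2+\varrho^2g_{S^{n-1}}.
\]
Its curvature operator is diagonal, with sectional curvature $4\varrho^{-n}$ on tangential planes and $-2(n-2)\varrho^{-n}$ on radial planes. Hence
\[
|\Rm_{g_S}|^2=R_{ijkl}R^{ijkl}=n(n-1)(n-2)(4\varrho^{-n})^2.
\]
The maximum of $4\varrho^{-n}$ is $2^{-\frac4{n-2}}$, which proves (2).

Under the assumptions of (3), the function $\zeta=u-X$ tends uniformly to $h$, and it solves
\[
pu^p\partial_t\zeta+L\zeta=-\mu(u/A)^pw.
\]
Use the time variable $s=(t-t_0)/A(t_0)^p\in[-1,0]$. On each compact subset of $M$ this equation is then uniformly parabolic. By the estimates above, its coefficients and right side are uniformly H\"older continuous. Schauder estimates give $\zeta\to h$ in $C^2_{loc}$, so $Lu=L\zeta\to-\mu w^N$. Therefore
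\[
tR_{g(t)}=tu^{-N}Lu\to-\frac\mu\kappa=-\frac4{n+2}.\qedhere
\]
\end{proof}

\end{document}
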